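\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{{\operatorname{op}}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem 5.2}
\newtheorem*{ThmB}{Theorem 4.3}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

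\title[Local algebras of large period]{Local periodic algebras\\ of arbitrarily large period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic algebras play the role of higher Auslander algebras for
triangulated categories. We show that their period cannot be bounded
in terms of the number of simple modules. Over an algebraically closed
field of characteristic $p>0$ we construct, for each $n\ge2$, a local
symmetric periodic algebra of dimension $p^{n+1}$ whose simple module
has period greater than $n$. For $p=2$ the period is exactly $2^n$.
The algebras come from a general periodicity theorem for twisted group
algebras over $k[z]/(z^p)$. Our method is based on Steenrod operations
and Kudo transgression in the Hochschild complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correspondences of higher Auslander--Reiten theory describe a
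category by homological conditions on an endomorphism algebra. Thus
$d$-cluster tilting modules correspond to $d$-Auslander algebras
\cite{I}, and $d$-precluster tilting modules correspond to $d$-minimal
Auslander--Gorenstein algebras \cite{IS}, which are defined by
\[\domdim\G\ge d+1\ge\id_\G\G.\]
For triangulated categories the corresponding algebras are
selfinjective, and the number $d$ is recorded by a period. Namely,
$d\Z$-cluster tilting objects correspond to twisted $(d+2)$-periodic
algebras \cite{H,JM}. Periodicity is also relevant for module
categories, since all modules over a selfinjective algebra with a
cluster tilting module have bounded Betti numbers \cite{EH}.

\begin{defin}
A finite dimensional algebra $\L$ is \emph{periodic} if
$\Omega^m_{\L^e}(\L)\simeq\L$ as bimodules for some $m>0$. The least
such $m$ is the \emph{period} of $\L$. The period of a module is
defined in the same way.
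\end{defin}

In each of these settings one wants to know whether the number of
simple modules controls the homological dimension. For the dominant
dimension this was conjectured by Yamagata \cite{Y}, and it fails
together with the Nakayama conjecture \cite{O}. This paper concerns
the selfinjective form of the question:
\begin{quote}
\emph{Is the period of the simple modules over a periodic algebra
bounded by a function of the number of simple modules?}
\end{quote}
The classical examples suggest a positive answer. Suppose that the
algebra is local. If it is commutative, then it is uniserial, so the
period of its simple module is at most $2$ (see \cite{Av}). If it is
the group algebra of a $p$-group, then the group is cyclic or
generalized quaternion, so the period is at most $4$
\cite[Chapter XII]{CE}. In all other local examples known to us the
simple module also has period at most $4$.

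We show that the answer is negative already for one simple module.

\begin{ThmA}
Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $n\ge2$. There is a local symmetric periodic $k$-algebra $\L$ of
dimension $p^{n+1}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The simple $\L$-module $k$ has period greater than $n$.
\item If $p=2$, then both $\L$ and $k$ have period exactly $2^n$, and
\[\sum_{i\ge0}\dim\Ext^i_\L(k,k)\,t^i
=\frac{1}{1-t^{2^n}}\prod_{r=0}^{n-1}(1+t+\cdots+t^{2^r}).\]
\end{enumerate}
\end{ThmA}

For $p=2$ the algebra is easy to write down. It is generated by
$u_1,\dots,u_n$ and a central element $z$, subject to
\begin{equation}\label{presentation}
z^2=0,\qquad u_i^2=1+\ell_iz,\qquad u_iu_j=(1+b_{ij}z)u_ju_i\quad(i<j),
\end{equation}
where $\ell_i$ and $b_{ij}$ are sufficiently general scalars. For $n=2$
and $\ell_1=\ell_2=b_{12}=1$ this is the group algebra of the quaternion
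group. For $n\ge3$ the scalars cannot all be taken in $\F_2$, which is
why these algebras have no counterpart among group algebras.

Periodicity is a special case of a result on arbitrary finite groups.
To a finite group $G$ and a class $q\in H^2(G,k)$ we associate a
symmetric algebra $\L(G,q)$, which is a twisted group algebra of $G$
over $k[z]/(z^p)$. We call $q$ \emph{nonsingular} if its restriction to
each elementary abelian $p$-subgroup is nondegenerate, in the sense of
quadratic forms when $p=2$ (see Definition \ref{def:nonsingular}).

\begin{ThmB}
If $q\in H^2(G,k)$ is nonsingular, then $\L(G,q)$ is periodic.
\end{ThmB}

This extends the periodicity of the group algebras of the generalized
quaternion groups. In contrast with the classical situation,
nonsingular classes exist on elementary abelian groups of every rank.

As an application to higher Auslander--Reiten theory we obtain, in
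characteristic $2$, a local algebra which is the endomorphism algebra of
a $d\Z$-cluster tilting object precisely when $2^n$ divides $d+2$
(Corollary \ref{cor:cluster}). We do not settle the above question in
characteristic zero. Nor do we decide whether the global dimension of a
$d$-Auslander algebra is bounded in terms of its number of simple
modules.

We comment on related work. Periodic algebras are surveyed in
\cite{ES}. Answering a question of Skowro\'nski, Chan, Darp\"o, Iyama
and Marczinzik \cite{CDIM} constructed wild symmetric algebras of
arbitrarily large period. Their examples include the trivial extensions
of Boolean lattices, which have $2^n$ simple modules and period $n+3$
or $2(n+3)$. Our algebras are wild for $n\ge3$ and have only one simple
module. The model for our argument is Quillen's computation of the
cohomology of extraspecial $2$-groups \cite{Q1}, which is based on
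Kudo's transgression theorem \cite{K}. We use that transgression needs
only the Hochschild complex, and not a Hopf algebra structure. It can
therefore be applied to classes which are not defined over the prime
field, and for such classes the Steenrod operations produce a full
system of parameters.

In Section 2 we recall the operations on Hochschild cochains that we
need. The algebras $\L(G,q)$ are introduced in Section 3, where we also
construct their transgressive cochains. Section 4 contains the proof of
the periodicity theorem. In Section 5 we study the period for
elementary abelian groups, and the last section gives the application
to cluster tilting.

\medskip\noindent{\bf Notations. }
Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, algebras are finite dimensional $k$-algebras, and modules are
finitely generated left modules. We write $\L^e=\L\otimes_k\L^\op$. The
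letter $G$ denotes a finite group, and $G$ acts trivially on all
coefficient rings. All cochains are normalized, $\delta$ is the
differential, and $|f|$ is the degree of a cochain $f$.

\section{Preliminaries on Hochschild cochains}

\subsection{Transgression}
Let $\L$ be an algebra. For a bimodule $N$ we denote by $C^*(\L,N)$ the
Hochschild cochain complex. We write the cup product as juxtaposition.
Let $w\in C^m(\L,\L)$, where $m\ge1$, and $m$ is odd if $p$ is odd. For
$f\in C^l(\L,\L)$, Gerstenhaber's circle product is then given by
\[(f\circ w)(a_1,\dots,a_{l+m-1})=\sum_{i=1}^l
f(a_1,\dots,w(a_i,\dots,a_{i+m-1}),\dots,a_{l+m-1}).\]
If $w$ is a cocycle, then we have the following identities \cite{Ge}:
\begin{align}
(fg)\circ w&=(f\circ w)g+f(g\circ w),\label{derivation}\\
\delta(f\circ w)&=(\delta f)\circ w-wf+(-1)^{|f|}fw.\label{homotopy}
\end{align}
We put $w^{[p]}=(\cdots((w\circ w)\circ w)\cdots)\circ w$, with $p$
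factors. The next result is a form of Kudo's transgression theorem.

\begin{lem}\label{lem:kudo}
Let $f\in C^l(\L,\L)$, where $l$ is even if $p$ is odd, and let
$w=\delta f$. Define an operator $D$ on $C^*(\L,\L)$ by
$D(g)=fg+g\circ w$. Then
\[\delta(D^p(1))=w^{[p]}.\]
\end{lem}

\begin{proof}
For a cochain $x$, let $\rho_x(g)=(-1)^{|g|}gx$. From \eqref{homotopy}
and \eqref{derivation} we obtain
\[\delta D-D\delta=\rho_w\quad\text{and}\quad
D\rho_x-\rho_xD=\rho_{x\circ w}.\]
In characteristic $p$, any two operators $D$ and $X$ satisfy
$\sum_{i=0}^{p-1}D^iXD^{p-1-i}=(\ad D)^{p-1}(X)$. Hence
\[\delta D^p-D^p\delta=\sum_{i=0}^{p-1}D^i\rho_wD^{p-1-i}
=(\ad D)^{p-1}(\rho_w)=\rho_{w^{[p]}}.\]
Evaluating at the cocycle $1$ gives the assertion.
\end{proof}

\subsection{Steenrod operations}
Let $R$ be a commutative $k$-algebra. We extend each Steenrod operation
$\Phi$, including the Bockstein $\beta$ and the operations $\beta P^m$,
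to $H^*(G,R)=H^*(G,\F_p)\otimes_{\F_p}R$ by the rule
\begin{equation}\label{semilinear}
\Phi(a\otimes r)=\Phi(a)\otimes r^p.
\end{equation}
These operations are additive, and they commute with restriction to
subgroups and with homomorphisms of coefficient rings. By the Cartan
formula, \eqref{semilinear} describes the operations coming from the
$E_\infty$-structure of $C^*(G,R)=C^*(G,\F_p)\otimes_{\F_p}R$ (see
\cite{M}).

Now let $\L=\bigoplus_{g\in G}\L_g$ be a $G$-graded algebra, and suppose
that $R\subseteq\L_1$ is central in $\L$. Define
$\iota\colon C^*(G,R)\to C^*(\L,\L)$ by
\[\iota(b)(a_1,\dots,a_m)=b(g_1,\dots,g_m)\,a_1\cdots a_m
\qquad(a_i\in\L_{g_i}).\]
It is immediate from the formulas that $\iota$ commutes with the
differential, the cup product and the brace operations. In particular
it commutes with $\circ$, which on group cochains is Steenrod's product
$\cup_1$.

\begin{prop}\label{prop:kernel}
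Let $K$ be the kernel of the ring homomorphism $H^*(G,R)\to\HH^*(\L)$
induced by $\iota$.
\begin{enumerate}[\rm(a)]
\item If $p=2$ and $x\in K$ has degree $m\ge2$, then $\Sq^{m-1}x\in K$.
\item If $p$ is odd and $x\in K$ has degree $2m+1$, then $P^mx\in K$ and
$\beta P^mx\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $w$ represents $x$, then $w\cup_1w=w^{[2]}$ represents
$\Sq^{m-1}x$. Thus the claim follows from Lemma \ref{lem:kudo}.

(b) By \cite{MS}, the cup product and the braces generate an
$E_2$-operad acting on Hochschild cochains. On the cochains of a
simplicial set, the action of this operad is the restriction of the
usual $E_\infty$-structure. Hence $\iota$ is a morphism of
$E_2$-algebras. The cohomology of an $E_2$-algebra carries two natural
operations $\xi$ and $\zeta$ on classes of odd degree \cite{Co}; for
explicit formulas on Hochschild cochains see \cite{T}. They send $0$ to
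$0$, so they preserve $K$. For an $E_\infty$-algebra and a class of
degree $2m+1$ they agree, up to nonzero constants, with $P^m$ and
$\beta P^m$.
\end{proof}

\section{Elementary properties of the algebras $\L(G,q)$}

From now on let $R=k[z]/(z^p)$, and let $e(X)=\sum_{i=0}^{p-1}X^i/i!$ be
the truncated exponential. The map $s\mapsto e(sz)$ is a homomorphism
from the additive group of $k$ to $R^\times$.

\begin{defin}
Let $q\in H^2(G,k)$ be represented by a cocycle $c$, and put
$\alpha(g,h)=e(c(g,h)z)$. We denote by
$\L(G,q)=\bigoplus_{g\in G}Ru_g$ the $R$-algebra with multiplication
\[u_gu_h=\alpha(g,h)u_{gh}.\]
Up to isomorphism it depends only on $q$.
\end{defin}

In the rest of this section $\L=\L(G,q)$.

\begin{prop}\label{prop:basic}
\begin{enumerate}[\rm(a)]
\item $\L$ is a symmetric algebra of dimension $p|G|$, and it has no
simple block.
\item $\L/z\L\simeq kG$. In particular, $\L$ is local if $G$ is a
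$p$-group.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\alpha(g,g^{-1})=\alpha(g^{-1},g)$, the coefficient of
$z^{p-1}u_1$ is a symmetrizing form. Every block is free over $R$, so
it contains a nonzero central nilpotent element. Part (b) is clear.
\end{proof}

We filter cochains by the number of factors $z$ which they remove. A
cochain $f\in C^m(\L,N)$ has \emph{weight at most $s$} if
\[f(z^{i_1}\L,\dots,z^{i_m}\L)\subseteq z^{i_1+\cdots+i_m-s}N
\quad\text{for all }i_1,\dots,i_m\ge0,\]
where $z^jN=N$ for $j\le0$. The differential preserves this filtration,
and weights add under the cup product and the circle product. The
graded algebra associated to the $z$-adic filtration of $\L$ is
$R\otimes_kkG$. Thus a cochain in $C^*(\L,\L)$ of weight at most $s$ has
a \emph{leading term} of weight $s$, which is a Hochschild cochain of
$R\otimes_kkG$. The cochains $\iota(b)$ have weight at most $0$.

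Let $S$ and $T$ be simple $\L$-modules, that is, simple $kG$-modules.
The weight filtration of $C^*(\L,\Hom_k(S,T))$ is finite in each degree,
and it gives a convergent spectral sequence
\begin{equation}\label{ss}
E_1=\Ext^*_{kG}(S,T)\otimes_k\Ext^*_R(k,k)\ \Longrightarrow\
\Ext^*_\L(S,T).
\end{equation}
The differential $d_s$ raises the degree by $1$ and lowers the weight by
$s$. A Hochschild cocycle of $\L$ acts on \eqref{ss} by the cup product,
and it acts on $E_1$ through its leading term. For $S=T=k$ we have a
spectral sequence of algebras.

Recall that $\Ext^*_R(k,k)$ has dimension one in each degree. If $p=2$,
it is a polynomial ring $k[\omega]$, where $\omega$ has degree $1$ and
weight $1$. If $p$ is odd, it is free of rank two over $k[\omega]$, where
$\omega$ has degree $2$ and weight $p$. We denote the weight of $\omega$
by $\kappa$. We say that a cochain \emph{lifts $\omega^j$} if it has
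weight at most $j\kappa$, and its leading term of that weight is a cocycle
which acts on $E_1$ as multiplication by $\omega^j$.

\begin{lem}\label{lem:first}
\begin{enumerate}[\rm(a)]
\item There are $\partial\in C^1(\L,\L)$ and a cocycle $v\in C^2(G,R)$
such that $\delta\partial=\iota(v)$, and the class of $v$ modulo $z$ is
$-q$. If $p=2$, then $\partial$ lifts $\omega$.
\item Let $p$ be odd. There are $y\in C^2(\L,\L)$ lifting $\omega$ and a
cocycle $w\in C^3(G,R)$ such that $\delta y=\iota(w)$, and the class of
$w$ modulo $z$ is $\beta q$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\iota$ is injective, so $v$ and $w$ will automatically be
cocycles.

(a) The operator $r\mapsto r'=dr/dz$ is a derivation of $R$. Let
$\partial(ru_g)=r'u_g$. For $a\in Ru_g$ and $b\in Ru_h$ we have
\[\partial(ab)=\partial(a)b+a\partial(b)
+\frac{\alpha(g,h)'}{\alpha(g,h)}\,ab.\]
Hence $\delta\partial=\iota(v)$ for $v=-\alpha'/\alpha$, and
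$v\equiv-c$ modulo $z$. The last assertion is clear.

(b) Let $\widetilde R=k[z]/(z^{2p})$ and $t=z^p$. Identifying $R$ with the
polynomials of degree less than $p$, we have $\widetilde R=R\oplus tR$ as
vector spaces. Let $\widetilde\alpha=e(cz)$, now with values in
$\widetilde R$. It defines an $\widetilde R$-bilinear product $*$ on
$\bigoplus_g\widetilde Ru_g=\L\oplus t\L$, which need not be associative.
Define $y$ and $w$ by
\begin{align*}
a*b&=ab+t\,y(a,b)\qquad(a,b\in\L),\\
\widetilde\alpha(h,l)\,\widetilde\alpha(g,hl)
&=(1+t\,w(g,h,l))\,\widetilde\alpha(g,h)\,\widetilde\alpha(gh,l).
\end{align*}
By the first equation $a*(b*b')-(a*b)*b'$ equals $t\,\delta y(a,b,b')$,
and by the second it equals $t\,\iota(w)(a,b,b')$. Thus
$\delta y=\iota(w)$.

The cochain $y$ has weight at most $p$. For $0\le i,j<p$, its leading
term sends $(z^iu_g,z^ju_h)$ to $z^{i+j-p}u_{gh}$ if $i+j\ge p$, and to
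$0$ otherwise. This is the standard cocycle for $\omega$.

The coefficient of $z^p$ in $e(sz)e(s'z)$ is
\[\gamma(s,s')=\sum_{0<i<p}\frac{s^i\,s'^{\,p-i}}{i!\,(p-i)!}.\]
Therefore
\[w(g,h,l)\equiv\gamma\bigl(c(h,l),c(g,hl)\bigr)
-\gamma\bigl(c(g,h),c(gh,l)\bigr)\pmod z.\]
In the ring $W_2(k)$ of Witt vectors of length two, the Teichm\"uller
representatives satisfy $[s]+[s']=[s+s']+V(\gamma(s,s'))$, where $V$ is
the Verschiebung. Hence $\delta[c]=V(w\bmod z)$. So the class of $w$
modulo $z$ is the image of $q$ under the connecting map for
\[0\to k\xrightarrow{V}W_2(k)\to k\to0.\]
This map is additive and agrees with $\beta$ on $H^*(G,\F_p)$. Since
$[\lambda]V(s)=V(\lambda^ps)$, it is the operation $\beta$ of
\eqref{semilinear}.
\end{proof}

Let $(f_0,w_0)=(\partial,v)$ if $p=2$, and $(f_0,w_0)=(y,w)$ if $p$ is
odd. Define cocycles $w_r\in C^*(G,R)$ by $w_{r+1}=w_r^{[p]}$.

\begin{prop}\label{prop:tower}
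For each $r\ge0$ there is a cochain $f_r\in C^*(\L,\L)$ of degree
$p^r|\omega|$ which lifts $\omega^{p^r}$ and satisfies
$\delta f_r=\iota(w_r)$.
\end{prop}

\begin{proof}
The case $r=0$ is Lemma \ref{lem:first}. Given $f_r$, let
$D(g)=f_rg+g\circ\iota(w_r)$ and $f_{r+1}=D^p(1)$. Then
$\delta f_{r+1}=\iota(w_{r+1})$ by Lemma \ref{lem:kudo}. The operator
$-\circ\iota(w_r)$ does not raise the weight. Hence $f_{r+1}-f_r^p$ has
weight at most $(p-1)p^r\kappa$, and $f_{r+1}$ lifts $\omega^{p^{r+1}}$.
\end{proof}

\section{The periodicity theorem}

Let $E\simeq(\Z/p)^n$ be an elementary abelian group, and let
$a_1,\dots,a_n$ be a basis of $H^1(E,\F_p)$. We use the $a_i$ as
coordinates on $E_k=E\otimes_{\F_p}k$. If $p=2$, then
$H^*(E,k)=k[a_1,\dots,a_n]$. If $p$ is odd, then $H^*(E,k)$ is the tensor
product of the exterior algebra on the $a_i$ and the polynomial ring on
the classes $x_i=\beta a_i$. In both cases a class of degree two can be
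written uniquely as
\begin{equation}\label{q}
q=\sum_{i<j}b_{ij}a_ia_j+\sum_i\ell_ix_i\qquad(b_{ij},\ell_i\in k),
\end{equation}
where $x_i=a_i^2$ if $p=2$. We associate to $q$ an alternating form $B$
and a function $Q$ on $E_k$, by
\[B(v,v')=\sum_{i<j}b_{ij}(v_iv'_j-v_jv'_i),\qquad
Q(v)=\begin{cases}
\sum_{i<j}b_{ij}v_iv_j+\sum_i\ell_iv_i^2&\text{if $p=2$,}\\
\sum_i\ell_iv_i^p&\text{if $p$ is odd.}
\end{cases}\]
They do not depend on the basis, and they are compatible with
restriction to subgroups. For $p=2$, the function $Q$ is a quadratic
form with polar form $B$.

\begin{defin}\label{def:nonsingular}
A class in $H^2(E,k)$ is \emph{nondegenerate} if there is no nonzero
$v\in E_k$ with $B(v,E_k)=0$ and $Q(v)=0$. For a finite group $G$, a class
$q\in H^2(G,k)$ is \emph{nonsingular} if its restriction to every
elementary abelian $p$-subgroup is nondegenerate.
\end{defin}

For $q\in H^2(G,k)$ we put $q_0=q$, and for $r\ge1$ we put
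\[q_r=\begin{cases}
\Sq^{2^{r-1}}\cdots\Sq^2\Sq^1q&\text{if $p=2$,}\\
(\beta P^{p^{r-1}})P^{p^{r-2}}\cdots P^1\beta q&\text{if $p$ is odd.}
\end{cases}\]
Here $q_1=(\beta P^1)\beta q$ for odd $p$, and the operations are those
of \eqref{semilinear}. If $p=2$, then $q_r$ has degree $2^r+1$ and is the
class of $w_r$ modulo $z$. If $p$ is odd, then $q_r$ has even degree.

The next observation is the key to the paper.

\begin{lem}\label{lem:hsop}
Let $q\in H^2(G,k)$ be nonsingular.
\begin{enumerate}[\rm(a)]
\item If $G$ is elementary abelian of rank $n$, then
$H^*(G,k)/(q_0,\dots,q_{n-1})$ is finite dimensional.
\item In general, $H^*(G,k)/(q_r\mid r\ge0)$ is finite dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $q$ as in \eqref{q}. The Cartan formula and \eqref{semilinear}
give, for $r\ge1$,
\[q_r=\begin{cases}
\sum_{i<j}b_{ij}^{2^r}\bigl(a_i^{2^r}a_j+a_j^{2^r}a_i\bigr)
&\text{if $p=2$,}\\[3pt]
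\sum_{i<j}b_{ij}^{p^{r+1}}\bigl(x_i^{p^r}x_j-x_j^{p^r}x_i\bigr)
&\text{if $p$ is odd.}
\end{cases}\]
We regard $H^*(G,k)$ modulo its nilradical as a ring of functions on
$G_k$, by $a_i(v)=v_i$ if $p=2$ and by $x_i(v)=v_i^p$ if $p$ is odd. This
identifies its maximal ideals with the points of $G_k$. Let $\phi$ be the
semilinear bijection of $G_k$ which takes the $p$-th root of each
coordinate. Then $q_0(v)=Q(v)$, and for $r\ge1$ we have
\[q_r(v)=B(v,\phi^rv)^{2^r}\ \text{ if $p=2$,}\qquad
q_r(v)=B(v,\phi^rv)^{p^{r+1}}\ \text{ if $p$ is odd.}\]

Let $v$ be a common zero of $q_0,\dots,q_{n-1}$, and let $W$ be the span
of $v,\phi v,\dots,\phi^{n-1}v$. Since $\dim G_k=n$, the space $W$ is
stable under $\phi$. Its reduced echelon basis is therefore fixed by
$\phi$, so $W=E_k$ for a subgroup $E$ of $G$. We have $v\in E_k$,
$B(v,E_k)=0$ and $Q(v)=0$. As $q|_E$ is nondegenerate, $v=0$. The
assertion follows from the Nullstellensatz.

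(b) By Quillen's theorem \cite{Q2}, every maximal ideal of $H^*(G,k)$ is
the preimage of a maximal ideal of $H^*(E,k)$ for an elementary abelian
$p$-subgroup $E$. The classes $q_r$ are compatible with restriction, so
the claim follows from (a).
\end{proof}

\begin{thm}\label{thm:periodic}
If $q\in H^2(G,k)$ is nonsingular, then $\L=\L(G,q)$ is periodic. More
precisely, there is an integer $r\ge1$ such that $[w_r]$ lies in the
ideal of $H^*(G,R)$ generated by $[w_0],\dots,[w_{r-1}]$. For any such
$r$ we have
\[\Omega^m_{\L^e}(\L)\simeq\L,\qquad\text{where }m=p^r|\omega|.\]
\end{thm}

\begin{proof}
We use the theorem of Evens and Venkov \cite{Ev}: the algebra
$H^*(G,k)$ is finitely generated, and $\Ext^*_{kG}(S,T)$ is a finitely
generated module over it for all $kG$-modules $S$ and $T$. In particular
$H^*(G,R)$ is noetherian, so $r$ exists.

(i) We construct a class $\eta\in\HH^m(\L)$. Write
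\[w_r=\sum_{s<r}b_sw_s+\delta b,\]
where $b\in C^m(G,R)$, and $b_s\in C^*(G,R)$ is a cocycle of degree
$(p^r-p^s)|\omega|$. This degree is even if $p$ is odd. By Proposition
\ref{prop:tower},
\[\eta=f_r-\sum_{s<r}\iota(b_s)f_s-\iota(b)\]
is a cocycle. All terms except $f_r$ have weight less than $p^r\kappa$, so
$\eta$ lifts $\omega^{p^r}$.

(ii) We show that $\Ext^*_\L(S,T)$ is a finitely generated
$k[\eta]$-module for all simple $\L$-modules $S$ and $T$. The noetherian
ring $H^*(G,R)[\eta]$ acts on the spectral sequence \eqref{ss}. The page
$E_1$ is finitely generated over this ring by (i) and the theorem of
Evens and Venkov. Hence so are its subquotient $E_\infty$ and the
abutment $\Ext^*_\L(S,T)$.

The ring $H^*(G,R)$ acts on $\Ext^*_\L(S,T)$ through $\HH^*(\L)$, and
$z$ acts as zero. So the action factors through $H^*(G,k)/J$, where $J$
is the reduction modulo $z$ of the ideal $K$ in Proposition
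\ref{prop:kernel}. By Lemma \ref{lem:first}, $K$ contains a class reducing
to $q$, and for odd $p$ also a class reducing to $\beta q$. Applying
Proposition \ref{prop:kernel} repeatedly, we obtain $q_s\in J$ for all
$s\ge0$. Thus $H^*(G,k)/J$ is finite dimensional by Lemma
\ref{lem:hsop}(b), and the claim follows.

(iii) The simple $\L^e$-modules are the bimodules $\Hom_k(S,T)$, and
\[\Ext^i_{\L^e}(\L,\Hom_k(S,T))=\Ext^i_\L(S,T).\]
By (ii), multiplication by $\eta$ is bijective on these groups for all
large $i$. Let $L$ be the cone of $\eta\colon\Omega^m_{\L^e}(\L)\to\L$ in
the stable category of the selfinjective algebra $\L^e$. Then
$\Ext^i_{\L^e}(L,-)$ vanishes on all simple modules for large $i$, so $L$
is projective. Hence $\Omega^m_{\L^e}(\L)$ and $\L$ are stably isomorphic.
The first has no nonzero projective summand, being a syzygy. Neither has
the second, since $\L$ has no simple block. Therefore they are
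isomorphic.
\end{proof}

\begin{example}
Let $p=2$, and let $q\in H^2(G,\F_2)$ classify a central extension
$1\to\Z/2\to\widetilde G\to G\to1$. Identifying $1+z$ with the generator of
$\Z/2$, we have $\L(G,q)=k\widetilde G$. The class $q$ is nonsingular when
$\widetilde G$ has a unique involution, since then its restriction to
every elementary abelian subgroup is an anisotropic quadratic form over
$\F_2$. So Theorem \ref{thm:periodic} includes the generalized quaternion
groups and the groups $\mathrm{SL}_2(\ell)$ for odd prime powers $\ell$.

A quadratic form over $\F_2$ in three or more variables has a nontrivial
zero, and so vanishes on a subgroup of order two. Thus a group of
$2$-rank at least three has no nonsingular class defined over $\F_2$.
\end{example}

\section{Local algebras of large period}

In this section $E$ is an elementary abelian $p$-group of rank $n\ge2$.
Over $k$ there is no restriction on the rank.

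\begin{prop}\label{prop:exist}
There is a nonsingular class $q\in H^2(E,k)$.
\end{prop}

\begin{proof}
For a subgroup $E'$ of $E$, consider the alternating forms on $E_k$
whose restriction to $E'_k$ has a radical of dimension at most one. They
form a nonempty Zariski open set. Since $E$ has only finitely many
subgroups, we can choose the coefficients $b_{ij}$ in \eqref{q} so that
$B$ lies in all of these sets. The nonzero radicals are then finitely
many lines $kv$. For each of them the equation $Q(v)=0$ defines a proper
affine hyperplane in the space of coefficients $(\ell_1,\dots,\ell_n)$.
Any point outside these hyperplanes gives a nonsingular class.
\end{proof}

Now we prove our main result.

\begin{thm}\label{thm:main}
Let $q\in H^2(E,k)$ be nonsingular. Then $\L=\L(E,q)$ is a local
symmetric periodic algebra of dimension $p^{n+1}$, and the following
assertions hold.
\begin{enumerate}[\rm(a)]
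\item The simple $\L$-module $k$ has period greater than $n$.
\item If $p=2$, then both $\L$ and $k$ have period exactly $2^n$, and
\begin{equation}\label{poincare}
\sum_{i\ge0}\dim\Ext^i_\L(k,k)\,t^i
=\frac{1}{1-t^{2^n}}\prod_{r=0}^{n-1}(1+t+\cdots+t^{2^r}).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop:basic} and
Theorem \ref{thm:periodic}. Put $H=H^*(E,k)$ and
$\beta_i=\dim\Ext^i_\L(k,k)$. We use the spectral sequence \eqref{ss} for
$S=T=k$. Its first page is $H\otimes_k\Ext^*_R(k,k)$, and the part of
weight zero is $H$, on which all differentials vanish.

(a) We have $h_i:=\dim H^i=\binom{n+i-1}{i}$. For $i\ge2$, the part of
$E_1$ of degree $i-1$ and positive weight has dimension
\[h'_i:=h_0+\cdots+h_{i-2}=\binom{n+i-2}{i-2}.\]
Only this part can hit $H^i$, so $\beta_i\ge h_i-h'_i$. For $2\le i\le n$
we have
\[\frac{h_i}{h'_i}=\frac{(n+i-1)n}{i(i-1)}>2,\]
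and hence $\beta_i>h_i/2\ge1$. Moreover $\beta_1\ge n\ge2$. If
$\Omega^i(k)\simeq k$, then $\beta_i=1$. Therefore the period of $k$ is
greater than $n$.

(b) Here $H$ is a polynomial ring in $n$ variables. By Lemma
\ref{lem:hsop}(a), the classes $q_0,\dots,q_{n-1}$ form a homogeneous
system of parameters, and hence a regular sequence. Let
$H_r=H/(q_0,\dots,q_{r-1})$. Since $q_r$ has degree $2^r+1$, the Hilbert
series of $H_n$ is
\[\prod_{r=0}^{n-1}\frac{1-t^{2^r+1}}{1-t}
=\prod_{r=0}^{n-1}(1+t+\cdots+t^{2^r}),\]
which is a polynomial of degree $2^n-1$.

We claim that
\[E_{2^r}=H_r[\omega^{2^r}]\qquad\text{for }0\le r\le n.\]
This is clear for $r=0$. Assume that it holds for some $r<n$. By
Proposition \ref{prop:tower}, the class $\omega^{2^r}$ is represented by
the image of $f_r$ in $C^*(\L,k)$. The coboundary of this cochain has
weight zero and represents $q_r$. Thus $d_{2^r}(\omega^{2^r})=q_r$. Since
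$d_{2^r}$ is an $H$-linear derivation and $q_r$ is not a zero divisor in
$H_r$, the next page is $H_{r+1}[\omega^{2^{r+1}}]$. All weights on this
page are multiples of $2^{r+1}$, so $d_s=0$ for $2^r<s<2^{r+1}$. This
proves the claim.

The class $d_{2^n}(\omega^{2^n})$ lies in the part of $H_n$ of degree
$2^n+1$, which is zero. All later differentials of $\omega^{2^n}$ have
negative weight. Hence $E_\infty=H_n[\omega^{2^n}]$, and \eqref{poincare}
follows.

The graded ring $H^*(E,R)/([w_0],\dots,[w_{n-1}])$ reduces to $H_n$ modulo
the nilpotent element $z$. It therefore vanishes in degree $2^n+1$, which
is the degree of $w_n$. So Theorem \ref{thm:periodic} applies with $r=n$,
and gives $\Omega^{2^n}_{\L^e}(\L)\simeq\L$. In particular
$\Omega^{2^n}(k)\simeq k$.

Finally, suppose that $\Omega^i(k)\simeq k$ with $0<i<2^n$. Then
$\beta_i=1$ and $\beta_{i+1}=\beta_1=n$. The Hilbert series of $H_n$ is
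$1+t$ times a polynomial whose coefficients are positive in all degrees
from $0$ to $2^n-2$. Hence $\beta_j\ge2$ for $0<j<2^n-1$, and so
$i=2^n-1$. But then $\beta_{i+1}=1\ne n$, a contradiction. Thus $k$ has
period $2^n$, and consequently so has $\L$.
\end{proof}

\begin{example}
Let $p=2$. The class \eqref{q} is represented by the bilinear cocycle
\[c(g,h)=\sum_{i<j}b_{ij}g_ih_j+\sum_i\ell_ig_ih_i,\]
which gives the presentation \eqref{presentation}. For $n=3$ and $q$
nonsingular we obtain a local symmetric algebra of dimension $16$ and
period $8$. The Betti numbers of its simple module are
\[1,\,3,\,5,\,6,\,6,\,5,\,3,\,1,\ \ 1,\,3,\,5,\,6,\,6,\,5,\,3,\,1,\ \dots\]
\end{example}

\begin{remark}
For any $p$, the algebras $\L(E,q)$ form a flat family whose member at
$q=0$ is the group algebra of $(\Z/p)^{n+1}$. So this commutative algebra
of complexity $n+1$ is a degeneration of local periodic algebras.
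\end{remark}

\section{Cluster tilting objects with local endomorphism algebra}

Let $\T$ be a Hom-finite, idempotent complete, algebraic triangulated
$k$-category, and let $d\ge1$. An object $X$ of $\T$ is
\emph{$d\Z$-cluster tilting} if $\add X$ is a $d$-cluster tilting
subcategory which is stable under $[d]$. We use the following part of the
derived Auslander--Iyama correspondence. The case $d=1$ is due to
Hanihara \cite{H}.

\begin{thm}[\cite{JM}]\label{thm:JM}
Let $\L$ be a basic algebra without simple blocks. Then the following
conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\L\simeq\End_\T(X)$ for a $d\Z$-cluster tilting object $X$ in some
category $\T$ as above.
\item $\L$ is selfinjective, and $\Omega^{d+2}_{\L^e}(\L)$ is an
invertible bimodule.
\end{enumerate}
\end{thm}

If $\L$ is local, then the object $X$ is indecomposable. For the local
algebras mentioned at the beginning of the introduction, condition (i)
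holds already with $d=2$. The next result shows that in general there is
no bound on the least possible $d$.

\begin{cor}\label{cor:cluster}
Let $\L$ be the local algebra in \textup{Theorem \ref{thm:main}}.
\begin{enumerate}[\rm(a)]
\item $\L$ is the endomorphism algebra of an indecomposable
$d\Z$-cluster tilting object for some $d$, and every such $d$ satisfies
$d\ge n-1$.
\item If $p=2$, then $\L$ is the endomorphism algebra of a $d\Z$-cluster
tilting object if and only if $2^n$ divides $d+2$.
\item If $p=2$, then the $d$-th Auslander--Reiten translation
$\tau_d=\tau\Omega^{d-1}$ is isomorphic to the identity functor of the
stable category of $\L$ if and only if $2^n$ divides $d+1$.
\end{enumerate}
\end{cor}

\begin{proof}
(a)(b) Condition (ii) of Theorem \ref{thm:JM} holds whenever the period
of $\L$ divides $d+2$. Conversely, suppose that it holds. Since $\L$ is
local, tensoring with an invertible bimodule fixes the simple module, and
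so $\Omega^{d+2}(k)\simeq k$. Hence the period of $k$ divides $d+2$. Both
assertions now follow from Theorem \ref{thm:main}.

(c) As $\L$ is symmetric, we have $\tau_d\simeq\Omega^{d+1}$. Thus the
assertion follows from Theorem \ref{thm:main}(b).
\end{proof}

\end{document}
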